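\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\A}{\mathbb A}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Sym}{\mathfrak S}
\newcommand{\eps}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\Sep}{\operatorname{Sep}}
\newcommand{\se}{\mathsf e}
\newcommand{\sll}{\mathsf l}
\newcommand{\sr}{\mathsf r}

\begin{document}
\title{$Q$-exchangeability and the threshold $\pi^2/6$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gnedin and Olshanski showed that the ergodic $q$-exchangeable laws of real-valued words are parametrized by weakly increasing words. We replace the real line by any standard Borel space with a Borel linear order, and the constant $q$ by a factor $Q(a,b)<1$ depending on the two letters that are swapped. The parametrization persists if $Q$ is bounded away from $1$. It also persists when $Q$ approaches $1$, down to a sharp threshold. The rearrangements of an increasing word carry exactly one $Q$-exchangeable law if the $n$th letter has bias at least $\pi^2/(6\log n)$ against all larger letters, and the constant $\pi^2/6$ cannot be lowered.
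\end{abstract}
\maketitle

\section{Introduction}

Let $w=w_1w_2\cdots$ be a random word over an ordered alphabet $\A$. We call $w$ \emph{$Q$-exchangeable} if replacing two adjacent letters $ab$ by $ba$ multiplies the probability by a prescribed factor $Q(a,b)$. The choice $Q\equiv1$ gives ordinary exchangeability. If $\A\subseteq\R$ and $Q(a,b)$ equals a constant $q\in(0,1)$ for all $a<b$, we obtain the $q$-exchangeability of Gnedin and Olshanski \cite{GO}. Their analog of de Finetti's theorem \cite[Theorem 4.8]{GO} says that each ergodic $q$-exchangeable law lives on the rearrangements of one word $v_1\le v_2\le\cdots$, and that each such word carries exactly one law.

Their proof uses both special features of the setting. The constancy of $q$ makes it possible to merge letters and to evaluate the Martin kernel through Gaussian multinomial coefficients. The order on $\R$ is determined by a countable set, and \cite[Remark 7.1]{GO} points out that the argument breaks down already for $\R^2$ with the lexicographic order.

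We show that neither feature is needed, and we determine how much preference for the order \emph{is} needed. Suppose that $Q(a,b)\le e^{-\eps(a)}$ for $a<b$, with $\eps$ positive and weakly decreasing. According to our main result (Theorem \ref{main}), for any Borel linear order every ergodic law lives on the rearrangements of a single increasing word $v$. This word carries exactly one law provided that
\[
\eps(v_n)\ge\frac{\pi^2}{6\log n}\qquad\text{for all large }n.
\]
If $\pi^2/6$ is replaced by any smaller constant, the statement becomes false. The constant comes from Euler's generating function for partitions, which controls the probability that the $n$ smallest letters occupy the first $n$ positions. Such an event is called a \emph{cut}.

Later work on $q$-exchangeability has treated two-sided permutations \cite{GO2,BC} and a finite version of the theorem for binary words \cite{Do}, in each case with constant $q$. Finite permutations with pair-dependent weights are well known as the equilibria of biased adjacent transposition chains. The work closest to ours is that of Gheissari, Lee and Vigoda \cite{GLV}, who assume a uniform bias and use cuts to prove spatial mixing for finite permutations. Our uniqueness proof rests on the same idea, which also appears in \cite{BR} for a different model of Gibbs permutations. Cuts of Mallows permutations were studied in \cite{PT,AHHL}, and the description of a permutation by two words and a Young diagram is taken from \cite{GO2}. That weak biases can create a bottleneck was discovered by Bhakta, Miracle, Randall and Streib \cite{BMRS}. A related uniqueness problem, for linear extensions of infinite posets, is treated in \cite{BL}. To our knowledge, neither the extension to all Borel orders nor a threshold for decaying bias has appeared before.

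The positive statements are proved in Sections \ref{s3}--\ref{s6}. The remaining sections construct a kernel with two phases, such that passing from one phase to the other is almost as unlikely as a cut. There we use the bond expansion of Fortuin and Kasteleyn \cite{FK} and a Peierls argument, in the spirit of inhomogeneous Ising chains \cite[Chapter 6]{Ge}.

\section{$Q$-exchangeability}\label{s2}

Throughout, $\A$ is a standard Borel space with a linear order whose graph is Borel. A \emph{kernel} is a Borel function $Q\colon\A^2\to(0,\infty)$ with $Q(a,b)Q(b,a)=1$. Let $T_i$ be the transformation of $\A^\infty$ that swaps the $i$th and $(i+1)$th letters.

\begin{definition}
A Borel probability measure $P$ on $\A^\infty$ is \emph{$Q$-exchangeable} if
\[
P(T_iX)=\int_XQ(w_i,w_{i+1})\,P(dw)
\]
for all $i$ and all Borel sets $X$. The kernel \emph{has bias} $\eps$ if $\eps\colon\A\to(0,1]$ is a weakly decreasing Borel function and $Q(a,b)\le e^{-\eps(a)}$ whenever $a<b$.
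\end{definition}

These measures are quasi-invariant, with a fixed cocycle, under the countable group generated by the $T_i$. They form a convex set whose extreme points are its ergodic elements, and every element is a unique mixture of extreme ones \cite{GS}.

A word $v$ is \emph{inversion-free} if $v_1\le v_2\le\cdots$. Its \emph{orbit} $\Om^{(v)}$ consists of the words obtained from $v$ by arbitrary bijections of $\N=\{1,2,\dots\}$. Distinct inversion-free words have disjoint orbits.

On a single orbit the problem can be stated in terms of permutations. Let $\Sym$ be the set of words in which every positive integer occurs exactly once, and let $\N_n=\{1,\dots,n\}$. We write $i\prec j$ if the letter $i$ stands to the left of the letter $j$. A pair $i<j$ is \emph{in order} if $i\prec j$, and \emph{inverted} otherwise.

\begin{definition}
Let $1\ge\eps_1\ge\eps_2\ge\cdots>0$. An \emph{array with bias} $(\eps_i)$ is a family of numbers $\theta(i,j)\in[\eps_i,\infty]$, $i<j$. A \emph{Gibbs measure} for $\theta$ is a probability measure $P$ on $\Sym$ whose values on cylinders satisfy
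\begin{equation}\label{gibbs}
P[\alpha\, j\,i\,\alpha']=e^{-\theta(i,j)}P[\alpha\, i\,j\,\alpha']
\end{equation}
for all $i<j$ and all finite words $\alpha,\alpha'$.
\end{definition}

For a finite set $A\subset\N$, let $\mu_A$ be the probability measure on arrangements of $A$ with weights proportional to $\exp(-\sum\theta(i,j))$, the sum being over inverted pairs. Condition \eqref{gibbs} means that, given $\{w_1,\dots,w_n\}=A$, the word $w_1\cdots w_n$ has law $\mu_A$. If a Gibbs measure is reweighted by a factor $e^{-R}$ on the event that $(i,j)$ is inverted, where $0\le R\le\infty$, the result is a Gibbs measure for the array in which $\theta(i,j)$ is increased by $R$.

Given a finite or infinite inversion-free word $v$, set
\[
\theta_v(i,j)=-\log Q(v_i,v_j)\quad\text{if }v_i<v_j,\qquad \theta_v(i,j)=\infty\quad\text{if }v_i=v_j .
\]
This array has bias $\eps_i=\eps(v_i)$. A rearrangement $w$ of $v$ can be written uniquely as $w_k=v_{\sigma_k}$, where $\sigma$ is a permutation word that numbers equal letters from left to right. We call $\sigma$ the \emph{standardization} of $w$. Comparing the effects of an adjacent swap on $w$ and on $\sigma$ gives the following.

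\begin{lemma}\label{stand}
Standardization identifies the $Q$-exchangeable measures on $\Om^{(v)}$ with the Gibbs measures for $\theta_v$. Moreover, let $w$ have any $Q$-exchangeable law, and let $u$ be the increasing rearrangement of $w_1\cdots w_n$. Conditionally on $u$, the standardization of $w_1\cdots w_n$ has the law $\mu_{\N_n}$ associated with $\theta_u$.
\end{lemma}

\section{Cuts}\label{s3}

Fix an array with bias $(\eps_i)$, and put
\[
\delta_n=e^{-\pi^2/(6\eps_n)},\qquad p_n(d)=\min\{1,\ \eps_n^{-1}e^{-d\eps_n}\},\quad d=0,1,\dots.
\]

\begin{lemma}\label{cut}
Let $\mu$ be a Gibbs measure, or a measure $\mu_A$ with $A\supseteq\N_n$. Then:
\begin{enumerate}
\item[(a)] $\mu(\{w_1,\dots,w_n\}=\N_n)\ge\delta_n$;
\item[(b)] $\mu(\text{some letter $\le n$ has position $>n+d$})\le p_n(d)$;
\item[(c)] $\mu(\text{some letter $>n$ has position $\le n-d$})\le p_n(d)$;
\item[(d)] $\mu(j\prec n)\le e^{\eps_n-\theta(n,j)}/\delta_n$ for $j>n$.
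\end{enumerate}
\end{lemma}

\begin{proof}
It suffices to treat $\mu_A$. For a Gibbs measure we then condition on the set of the first $N$ letters and let $N\to\infty$.

Call the letters $\le n$ small and the others large, and condition on the relative order within each class. The interlacing of the classes is described by a Young diagram $\lambda$ contained in a rectangle: $\lambda_r$ is the number of large letters preceding the $r$th small letter from the right. Each cell represents a fixed inverted pair $i\le n<j$ and has weight $e^{-\theta(i,j)}\le q:=e^{-\eps_n}$. The probability of $\lambda$ is proportional to the product of the weights of its cells. The total weight is at least $1$, and at most
\[
\sum_\lambda q^{|\lambda|}=\exp\sum_{k\ge1}\frac1{k(e^{k\eps_n}-1)}\le\exp\sum_{k\ge1}\frac{1}{k^2\eps_n}=\frac1{\delta_n}.
\]
This gives (a). It also gives (d), because the diagrams containing the cell of the pair $(n,j)$ have total weight at most $e^{-\theta(n,j)}q^{-1}/\delta_n$.

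On the set $\{\lambda_1=k\}$, the map $\lambda\mapsto(\lambda_2,\lambda_3,\dots)$ is injective and replaces $\lambda$ by a \emph{subdiagram} with $k$ cells fewer. Hence $\mu(\lambda_1=k)\le q^k$, and $\mu(\lambda_1>d)\le q^{d+1}/(1-q)\le q^d/\eps_n$. The last small letter has position $n+\lambda_1$, so (b) follows. The same argument for the first column gives (c).
\end{proof}

\begin{lemma}\label{compact}
Suppose that $\eps_n\ge c/\log n$ for some $c>0$ and all large $n$. Let $\theta_N$ be arrays with bias $(\eps_i)$ converging pointwise to $\theta$, and let $P_N$ be Gibbs measures for them. Then a subsequence of $(P_N)$ converges to a Gibbs measure for $\theta$. The convergence holds on cylinders and on events determined by the relative order of finitely many letters.
\end{lemma}

\begin{proof}
For fixed $r$ we have $p_n(n-r)\to0$. By Lemma \ref{cut}(c), the laws of $w_1\cdots w_r$ are tight, so a subsequence converges to a probability measure on words with distinct letters. By Lemma \ref{cut}(b), the position of each letter is tight as well. Thus the limit lives on $\Sym$, and the last assertion holds. Relation \eqref{gibbs} passes to the limit.
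\end{proof}

Extend a word with law $\mu_{\N_N}$ by the letters $N+1,N+2,\dots$. The result is Gibbs for the array obtained from $\theta$ by setting $\theta(i,j)=\infty$ for $j>N$. So under the hypothesis of Lemma \ref{compact} a Gibbs measure for $\theta$ exists. If it is unique, it is the limit of the measures $\mu_{\N_N}$.

\section{Statement of the main result}\label{s4}

\begin{theorem}\label{main}
Let $\A$ be a standard Borel space with a Borel linear order, and let $Q$ be a kernel with bias $\eps$.
\begin{enumerate}
\item[(i)] Every extreme $Q$-exchangeable measure is concentrated on $\Om^{(v)}$ for a unique inversion-free word $v\in\A^\infty$.
\item[(ii)] Let $v$ be inversion-free, with $\eps(v_n)\ge\pi^2/(6\log n)$ for all large $n$. Then $\Om^{(v)}$ carries exactly one $Q$-exchangeable probability measure $P^{(v)}$. This measure is extreme, and it is the limit of the finite $Q$-exchangeable measures on the rearrangements of $v_1\cdots v_n$.
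\item[(iii)] The constant $\pi^2/6$ is optimal. For every $c<\pi^2/6$ there is a kernel on $\A=\N$, with bias $\eps(n)\ge c/\log n$ for all large $n$, such that the orbit of $v=1\,2\,3\cdots$ carries at least two extreme $Q$-exchangeable measures.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{uniform}
Suppose that $Q(a,b)\le q<1$ for all $a<b$. Then $v\mapsto P^{(v)}$ is a bijection from the inversion-free words in $\A^\infty$ onto the extreme $Q$-exchangeable measures.
\end{corollary}

\begin{remark}
Let $Q(a,b)=q$ for all $a<b$. The infinite $q$-shuffle of $v$ is a $q$-exchangeable measure on $\Om^{(v)}$ \cite[Lemma 4.2 and Proposition 4.3]{GO}, so it coincides with $P^{(v)}$. Thus Corollary \ref{uniform} contains the main theorem of \cite{GO} and extends it to every Borel linear order, including the lexicographic order on $\R^k$.
\end{remark}

Part (i) is proved in Section \ref{s5}. A measure that is the only $Q$-exchangeable one on its orbit is extreme, and an orbit with two such measures carries two extreme ones by the ergodic decomposition. In view of Lemma \ref{stand} and the end of Section \ref{s3}, parts (ii) and (iii) are therefore reduced to the following claims.

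\begin{proposition}\label{unique}
An array with bias $\eps_n\ge\pi^2/(6\log n)$ for all large $n$ has at most one Gibbs measure.
\end{proposition}

\begin{proposition}\label{two}
For $0<c<\pi^2/6$ there is an array with finite entries, and with bias $\eps_n\ge c/\log n$ for all large $n$, that has at least two Gibbs measures.
\end{proposition}

\section{Reduction to a single orbit}\label{s5}

\begin{proof}[Proof of Theorem \ref{main}(i)]
Let $P$ be $Q$-exchangeable. Fix $\alpha>0$ and integers $k\le n$, and let $u$ be the increasing rearrangement of $w_1\cdots w_n$. Suppose that $\eps(w_1)\ge\alpha$ and that at least $k$ of these $n$ letters are smaller than $w_1$. Then $u_k<w_1$, so $\eps(u_k)\ge\alpha$, and the standardization of $w_1\cdots w_n$ begins with a letter greater than $k$. By Lemmas \ref{stand} and \ref{cut}(c), this event has probability at most $\alpha^{-1}e^{-(k-1)\alpha}$.

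Let $n\to\infty$, then $k\to\infty$, then $\alpha\to0$. We find that almost surely $w_j<w_1$ for only finitely many $j$. By quasi-invariance, the same holds with any $w_i$ in place of $w_1$.

For such a word, order the indices $i$ by comparing the pairs $(w_i,i)$ lexicographically. Every index has finitely many predecessors, so $w$ has an inversion-free rearrangement $v(w)$. The map $w\mapsto v(w)$ is Borel and invariant under all $T_i$. If $P$ is extreme, the law of $v(w)$ takes only the values $0$ and $1$. Since $\A^\infty$ is a standard Borel space, this law is a point mass.
\end{proof}

\section{The case $c\ge\pi^2/6$}\label{s6}

\begin{proof}[Proof of Proposition \ref{unique}]
Decreasing the bias, we may assume that $\eps_n=\pi^2/(6\log n)$ for large $n$. The numbers $D_n=\eps_n^{-1}(2+\log\eps_n^{-1})$ are weakly increasing, and comparison with an integral gives $\sum_{d\ge0}p_n(d)\le D_n$. For large $n$ we have $\delta_n=1/n$ and $D_n=O(\log n\log\log n)$. Hence
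\begin{equation}\label{series}
\sum_n\delta_n/D_n=\infty .
\end{equation}

Fix an event $E$ determined by the first $r$ letters. For $n\ge r$, let $U(n)$ and $V(n)$ be the supremum and the infimum of $\mu_A(E)$ over finite sets $A\supseteq\N_n$. For $0\le n<r$, put $U(n)=1$ and $V(n)=0$. Then $U$ is weakly decreasing and $V$ is weakly increasing. Conditioning on the set of the first $N$ letters and letting $N\to\infty$ shows that $V(n)\le P(E)\le U(n)$ for every Gibbs measure $P$. It remains to prove that $f:=U-V$ tends to $0$.

Take $n\ge r$ and $A\supseteq\N_n$. Under $\mu_A$, let $B$ be the set of the first $n$ letters, and let $J\ge0$ be the largest integer with $\N_J\subseteq B$. The conditional probability of $E$ given $B$ is $\mu_B(E)\le U(J)$. On the event $J=n$ it equals $c_n:=\mu_{\N_n}(E)\le U(n)$. By Lemma \ref{cut}, this event has probability at least $\delta_n$, while $\mu_A(J<i)\le p_i(n-i)$ for $i\le n$. Therefore
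\[
\mu_A(E)\le U(n)+\sum_{i=1}^np_i(n-i)\bigl(U(i-1)-U(i)\bigr)-\delta_n\bigl(U(n)-c_n\bigr).
\]
Taking the supremum over $A$ gives an upper bound for $\delta_n(U(n)-c_n)$. The same argument bounds $\delta_n(c_n-V(n))$. Adding the two bounds, we obtain
\[
\delta_nf(n)\le\sum_{i=1}^np_i(n-i)\bigl(f(i-1)-f(i)\bigr).
\]
Divide by $D_n$, use $D_n\ge D_i$, and sum over $n\ge r$:
\[
\sum_{n\ge r}\frac{\delta_n}{D_n}f(n)\le\sum_{i\ge1}\bigl(f(i-1)-f(i)\bigr)\le1 .
\]
Since $f$ is weakly decreasing, \eqref{series} forces $f(n)\to0$.
\end{proof}

\section{The case $c<\pi^2/6$: the construction}\label{s7}

Fix $0<c<\pi^2/6$. The integral $\Lambda(\eta)=-\int_{2\eta}^\infty\log(1-e^{-x})\,dx$ tends to $\pi^2/6$ as $\eta\to0$, so we can fix $\eta\in(0,1)$ with
\begin{equation}\label{eta}
(1-\eta)\Lambda(\eta)>(1+\eta)c .
\end{equation}
From now on $n\ge n_0$, where $n_0$ is large enough in terms of $c$ and $\eta$ for all the estimates below. We set $M=M_n=c^{-1}\log n$ and
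\[
b=\lceil M^{0.99}\rceil,\quad m=\lceil M^{0.4}\rceil,\quad B=\lceil M^{0.03}\rceil,\quad h=M^{0.2},\quad K=b\sqrt{\log M}.
\]
The index $n$ is omitted when it is clear from the context. These quantities are weakly increasing in $n$. Also $M_{n+1}/M_n=1+O(1/n)$, and each of $b,m,B$ grows by at most $1$ from $n$ to $n+1$.

Divide the alphabet $\N$ into consecutive \emph{segments}, numbered $n_0,n_0+1,\dots$. Segment $n$ consists of $B$ \emph{blocks}. A block consists of $b$ \emph{bulk} letters followed by a \emph{gadget} of $g=4m+7$ letters. In increasing order, the letters of a gadget are named
\[
x_1,\dots,x_{2m},\ L,\ z,\ z',\ F,\ u',\ t,\ u,\ y_1,\dots,y_{2m}.
\]
For a letter $i$ of segment $n$ we put $\eps_i=1/M_n$. For large $n$ we have $i\ge n$, so $\eps_i\ge c/\log i$.

\subsection*{The reference measure}
Let $q_i=e^{-\eps_i}$, and let $\ell_1,\ell_2,\dots$ be independent, with $\ell_i=d$ having probability $(1-q_i)q_i^d$. Place the letters $1,2,\dots$ in turn, putting $i$ in the $(\ell_i+1)$th vacant position. All positions are filled, because $\ell_i=0$ infinitely often. Let $\Pi$ be the law of the resulting word; it is an infinite version of the model of \cite{FV}. The variable $\ell_i$ counts the larger letters preceding $i$, so $\Pi$ is a Gibbs measure for the array $\theta(i,j)=\eps_i$.

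\begin{lemma}\label{ref}
The following hold under $\Pi$.
\begin{enumerate}
\item[(a)] The relative orders on disjoint intervals of letters are independent.
\item[(b)] The internal orders of the gadgets are independent of one another and of the relative order of the bulk letters. Each internal order of a gadget has probability between $1/(2\,g!)$ and $2/g!$.
\item[(c)] Let $J$ be an interval within segments $n-1,n,n+1$ that meets segment $n$. Let $\ell^J_i$ count the larger letters of $J$ preceding $i$. Suppose that each letter of $U\subseteq J$ has at least $M^{1.01}$ larger letters in $J$. Then, for any positive integers $d_i$,
\[
\Pi(\ell_i^J<d_i\text{ for all }i\in U)\le4\prod_{i\in U}(1-e^{-d_i/M}).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The relative order on an interval $J$ is a function of $(\ell_i)_{i\in J}$, which proves (a).

Suppose that $q_i=q$ on $J$. Permuting the letters of $J$ among their positions changes the weight only through the inversions inside $J$. So the order on $J$ has the Mallows law, with weights proportional to $q^{\operatorname{inv}}$, and is independent of the word obtained by identifying the letters of $J$. Since $g^2/M\to0$, this proves (b).

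For (c), let $q=\max_{J}q_i\ge e^{-1/M}$. With respect to independent geometric variables with the common parameter $q$, the law of $(\ell_i)_{i\in J}$ has density at most
\[
\prod_{i\in J}\frac{1-q_i}{1-q}\le\bigl(1+O(1/n)\bigr)^{O(M^{1.02})}\le2 .
\]
With the common parameter, the order on $J$ is Mallows, so the $\ell^J_i$ are independent truncated geometric variables. For $i\in U$ the event $\ell_i^J<d_i$ then has probability at most $(1-q^{d_i})/(1-q^{M^{1.01}})$. The product of the denominators is at least $1/2$.
\end{proof}

\subsection*{Rigid pairs and switches}
We single out two kinds of pairs, always listing the smaller letter first. The \emph{rigid} pairs are:
\begin{enumerate}
\item[(R1)] within a gadget, all pairs $(x_i,x_{i+1})$ and $(y_i,y_{i+1})$, and the pairs
\[
(x_{2m},L),\quad(x_m,u'),\quad(z',u'),\quad(z,u),\quad(t,u),\quad(t,y_m);
\]
\item[(R2)] $(i,L)$ for every bulk letter $i<L$, and $(F,j)$ for every bulk letter $j>F$;
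\item[(R3)] any two letters named $z$, and any two letters named $z'$.
\end{enumerate}
Each gadget also has six \emph{switches}, which are pairs with a \emph{reward} $\rho$:
\[
\begin{array}{c|cccccc}
\text{switch}&\se&\se'&\sll&\sll'&\sr&\sr'\\ \hline
\text{pair}&(z,F)&(z',F)&(L,z)&(L,z')&(u,y_1)&(u',t)\\
\rho&K&K&K+h+\tau_n/B&K+h-\tau_n/B&2h&2h
\end{array}
\]
The numbers $\tau_n$ satisfy $|\tau_n|\le M_n^{0.1}$ and will be chosen in Section \ref{s9}. Choose positive numbers $R_{ij}$, indexed by the rigid pairs, with $\sum e^{-R_{ij}}/\delta_i\le0.1$. The array of Proposition \ref{two} is
\begin{equation}\label{array}
\theta(i,j)=\eps_i+\begin{cases}R_{ij}&\text{if $(i,j)$ is rigid},\\ \log(1+e^\rho)&\text{if $(i,j)$ is a switch with reward $\rho$},\\0&\text{otherwise}.\end{cases}
\end{equation}

Here is the idea. Each of the letters $z,z'$ is rewarded for being early (before $F$) or late (after $L$), and the rest of the gadget favors the situation in which exactly one of them is late. This gives two phases. At a change of phase, a late letter must precede an early letter of the same name. By (R2), this nearly forces a cut in the bulk.

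\subsection*{States}
Until the last step we require the rigid pairs to be in order. Up to a constant, a switch contributes the factor $1+e^\rho\mathbf 1_{\{\text{in order}\}}$, and we expand the product of these factors. Accordingly, a \emph{state} of a gadget is a subset of its six switches, and its reward is the sum of their rewards. The two principal states are
\[
+=\{\sll,\se',\sr'\},\qquad -=\{\se,\sll',\sr\},
\]
with rewards $2K+3h\pm\tau_n/B$. A segment is \emph{pure of sign} $\pm$ if all its gadgets are in the state $\pm$.

Below, intervals of letters are finite and do not split gadgets. Let $s=(s_k)$ assign states to the gadgets $k$ of an interval $I$. Let $C_I=C_I(s)$ be the event that all rigid pairs inside $I$ and all switches listed in $s$ are in order; we call these the \emph{required} pairs. With $\gamma=\binom{4m}{2m}/g!$, define
\[
W_I(s)=\Pi(C_I(s))\prod_{k}\gamma^{-1}e^{\rho(s_k)-2K-3h},
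\]
where each factor uses the parameters of its own segment. By Lemma \ref{ref}(a), adjacent intervals satisfy
\begin{equation}\label{sub}
W_{I\cup J}\le W_IW_J .
\end{equation}
A state has a \emph{conflict} if it contains $\{\sll,\sr\}$, $\{\sll',\sr'\}$ or $\{\sr,\sr'\}$. We write $C_k$ for the event $C_I$ when $I$ is the single gadget $k$.

\begin{lemma}\label{gadget}
We always have $\Pi(C_k)\le2g^7\gamma$. If $s_k$ has a conflict, then $\Pi(C_k)\le2^{-m}\cdot2g^7\gamma$. If $s_k=\pm$, then $\Pi(C_k)\ge\gamma/4$.
\end{lemma}

\begin{proof}
By Lemma \ref{ref}(b), it suffices to count internal orders. There are $\binom{4m}{2m}$ interlacings of the $x$'s with the $y$'s, and at most $g^7$ ways to insert the other letters. The three conflicts imply, respectively,
\[
x_{2m}\prec L\prec z\prec u\prec y_1,\qquad x_{2m}\prec L\prec z'\prec u'\prec t\prec y_m,\qquad x_m\prec u'\prec t\prec u\prec y_1 .
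\]
In each case the interlacing ends with $m$ letters $y$ or begins with $m$ letters $x$. The proportion of such interlacings is $\prod_{i<m}(2m-i)/(4m-i)\le2^{-m}$.

For the state $+$, take any interlacing with $x_m\prec y_m$; by symmetry, half of them qualify. Put $z'F$ at the beginning, $u't$ immediately after $x_m$, and $Lzu$ at the end. For the state $-$, take any interlacing, and put $zFtu$ at the beginning and $Lz'u'$ at the end.
\end{proof}

\section{Gluing and contours}\label{s8}

We first show that \eqref{sub} is almost an equality inside a phase.

\begin{lemma}\label{glue}
Let $I<J$ be adjacent intervals, let $p=\max I$ belong to segment $n$, and let $D=\lceil M^{1.01}\rceil$. Suppose that the gadgets of $I\cup J$ meeting $[p-8D,p+8D]$ are all in the state $+$, or all in the state $-$. Then $W_{I\cup J}\ge e^{-M^{0.04}}W_IW_J$.
\end{lemma}

\begin{proof}
Write $\pi(i)$ for the position of the letter $i$. Let $G$ be the part of $C_I\cap C_J$ on which the following holds for every $j\ge1$ with $|j-p|\le11D$: the letters $\le j$ have positions $\le j+D$, and the letters $>j$ have positions $>j-D$. The measure $\Pi(\,\cdot\mid C_I\cap C_J)$ is Gibbs for an array with bias $(\eps_i)$, and $D/M\ge M^{0.01}$. So Lemma \ref{cut}(b),(c) and a union bound give
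\[
\Pi(G)\ge\tfrac12\Pi(C_I\cap C_J)=\tfrac12\Pi(C_I)\Pi(C_J).
\]
We will map $G$ into $C_{I\cup J}$ by moving a few letters.

In the case of the state $+$, call the names $z',F$ early and the names $L,z,u$ late. In the case of the state $-$, call $z,F$ early and $L,z',u'$ late. A letter of $I\cup J$ is \emph{early} or \emph{late} if it has such a name and lies in $[p-8D,p+8D]$. Put $\phi(i)=2D-|i-p|/2$, so that both $i-\phi(i)$ and $i+\phi(i)$ increase with $i$. Define
\[
\pi'(i)=\begin{cases}\min\{\pi(i),\,i-\phi(i)\}&\text{if $i$ is early},\\ \max\{\pi(i),\,i+\phi(i)\}&\text{if $i$ is late},\\ \pi(i)&\text{otherwise}.\end{cases}
\]
Form a new word by listing the letters in increasing order of $\pi'$, putting the smaller letter first in case of a tie. We check that $\pi'(a)\le\pi'(a')$ for every required pair $a<a'$ of $I\cup J$.

Suppose first that the pair lies inside $I$ or inside $J$. Then $\pi(a)<\pi(a')$, and there is nothing to prove unless $a'$ is early or $a$ is late. If $a'$ is early, inspection of the required pairs shows that $a$ has an early name. If $a$ is itself early, the inequality follows by comparing the two minima term by term. Otherwise $a<p-8D$, and
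\[
\pi'(a)=\pi(a)\le p-7D<a'-\phi(a'),
\]
which suffices. If $a$ is late, then $a'$ has a late name, and the argument is symmetric.

Now let $a\le p<a'$. The pair is of type (R2) or (R3), so $a$ has an early name or $a'$ has a late name. In the first case $\pi'(a)\le p-2D\le\pi'(a')$. In the second case $\pi'(a)\le p+2D\le\pi'(a')$. Thus the new word belongs to $C_{I\cup J}$.

The number of early and late letters is $\nu=O(D/b)=O(M^{0.02})$. Only the positions in $[p-9D,p+9D]$ are affected. On $G$, the letters in these positions exceed $p-11D$, so they have $\eps_i\le2/M$. At most $19\nu D$ pairs change their order, and hence the map multiplies the weight by at least $e^{-38\nu D/M}$. The old word can be recovered from the new word and the old positions of the $\nu$ letters, so the map is at most $(19D)^\nu$-to-one. By the Gibbs property of $\Pi$,
\[
\Pi(C_{I\cup J})\ge e^{-38\nu D/M}(19D)^{-\nu}\,\Pi(G)\ge e^{-O(M^{0.03})}\,\Pi(C_I)\Pi(C_J).\qedhere
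\]
\end{proof}

A segment is the union of $B$ gadgets and $B$ intervals of bulk letters. Gluing these pieces one at a time and using Lemma \ref{gadget} and \eqref{sub}, we see that a pure segment $n$ of sign $\pm$ has weight $W$ satisfying
\begin{equation}\label{pure}
e^{-M^{0.08}}\le e^{\mp\tau_n}W\le e^{M^{0.08}} .
\end{equation}

We call the boundary between segments $n$ and $n+1$ \emph{junction} $n$. It is \emph{good, of sign} $\pm$, if both segments are pure of sign $\pm$. Lemma \ref{glue} applies at every good junction, since $8D+g$ is much smaller than the length of a segment.

For $j'\ge j+2$, let $I$ be the union of segments $j+1,\dots,j'$. Let $\Sigma(j,j')$ be the sum of $W_I(s)$ over all $s$ for which segment $j'$ is pure and none of the junctions $j+1,\dots,j'-1$ is good. Let $\Sigma^*(j,j')$ be the part of this sum in which segment $j+1$ is also pure, with sign opposite to that of segment $j'$. Put $\xi=e^{-h_{n_0}/4}$.

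\begin{lemma}\label{contour}
We have
\[
\Sigma(j,j')\le\xi^{j'-j-1}\prod_{n=j+1}^{j'}e^{-M_n^{0.1}},\qquad
\Sigma^*(j,j')\le j^{-1-\eta}\,\xi^{j'-j-1}\prod_{n=j+1}^{j'}e^{-M_n^{0.1}} .
\]
\end{lemma}

\begin{proof}
Fix an assignment $s$ occurring in $\Sigma(j,j')$, and number the gadgets of $I$ consecutively. Call gadget $k$
\begin{itemize}
\item \emph{splitting} if $\sll\in s_k$ and $\se\in s_k\cup s_{k+1}$, or if the same holds for $\sll'$ and $\se'$ (for the last gadget, put $s_{k+1}=\varnothing$);
\item \emph{deficient} if it is not splitting and $s_k$ contains at most one of $\se,\sll,\se',\sll'$;
\item \emph{faulty} if it is splitting or $s_k\ne\pm$.
\end{itemize}
The last segment has no faulty gadgets. If two adjacent gadgets have opposite principal states, the first of them is splitting. Hence, next to each junction that is not good, there is a segment containing a faulty gadget. It follows that
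\begin{equation}\label{faults}
\sum_{k\text{ faulty}}h\ \ge\ \frac12\sum_{n=j+1}^{j'-1}h_n .
\end{equation}

\emph{Step 1: the gadgets.} Let $\varkappa$ be the number of switches among $\se,\sll,\se',\sll'$ in $s_k$, and let
\[
\beta=h\bigl(\#(s_k\cap\{\sll,\sll'\})+2\,\#(s_k\cap\{\sr,\sr'\})-3\bigr)-(m\log2)\,\mathbf 1_{\{\text{conflict}\}} .
\]
Since $m/h\to\infty$, we have $\beta\le-h$ unless $s_k\cap\{\sll,\sll',\sr,\sr'\}$ equals $\{\sll,\sr'\}$ or $\{\sll',\sr\}$. In these two cases $\beta=0$. By Lemma \ref{gadget},
\[
\gamma^{-1}\Pi(C_k)e^{\rho(s_k)-2K-3h}\le2g^7e^{|\tau_n|/B}f_k,\qquad f_k:=e^{(\varkappa-2)K+\beta}.
\]
The factors $2g^7e^{|\tau_n|/B}$ contribute at most $e^{2M^{0.1}}$ per segment. A gadget that is neither splitting nor deficient contains exactly one of $\se,\sll$ and exactly one of $\se',\sll'$. Therefore $f_k\le e^{2K}$ for splitting gadgets, $f_k\le e^{-K}$ for deficient ones, $f_k\le e^{-h}$ for the other faulty ones, and $f_k=1$ for the rest.

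\emph{Step 2: the bulk near splitting gadgets.} For $k\le k'$, let $\Sep(k,k')$ be the event that all bulk letters of $I$ smaller than gadget $k$ precede all bulk letters of $I$ larger than gadget $k'$. If $\sll\in s_k$ and $\se\in s_{k'}$, then (R2) and (R3) give $C_I\subseteq\Sep(k,k')$, through the chain
\[
L_k\prec z_k\preceq z_{k'}\prec F_{k'} .
\]
The same holds for $\sll'$ and $\se'$. So $C_I$ is contained in the intersection $E_1$ of the events $\Sep(k,k+1)$ over all splitting $k$.

Suppose that segment $n$ has $a\ge1$ splitting gadgets. Let $J$ consist of segments $n$ and $n+1$, and let $U$ be the set of the $ab$ bulk letters in the blocks of these gadgets. On $E_1$, a larger letter of $J$ preceding $i\in U$ either is a bulk letter in the block of $i$ or in the next block, or is one of $O(M^{0.43})$ gadget letters. Hence $\ell_i^J<3b$ for all $i\in U$. By Lemma \ref{ref}(c), the latter event has probability at most
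\[
4(3b/M)^{ab}\le M^{-ab/200}.
\]
These events are independent for segments of the same parity. Choosing the better parity, and using $K=o(b\log M)$, we obtain
\begin{equation}\label{E1}
\Pi(E_1)^\eta\le\exp\Bigl(-\frac{\eta}{400}\sum_{k\text{ splitting}}b\log M\Bigr)\le\prod_{k\text{ splitting}}e^{-4K}.
\end{equation}

Let $E_2\supseteq C_I$ be any event determined by the relative order of the bulk letters. By Lemma \ref{ref}(b),
\[
\Pi(C_I)\le\Pi(E_1\cap E_2)\prod_k\Pi(C_k)\le\Pi(E_1)^\eta\,\Pi(E_2)^{1-\eta}\prod_k\Pi(C_k).
\]
We combine this with Step 1, \eqref{E1} and \eqref{faults}, and use $h\le K/2$:
\begin{equation}\label{master}
W_I(s)\le X\prod_{n=j+1}^{j'}e^{2M_n^{0.1}}\prod_{n=j+1}^{j'-1}e^{-h_n/2},
\qquad X:=\Pi(E_2)^{1-\eta}\prod_{\substack{k\text{ splitting}\\ \text{or deficient}}}e^{-K/2}.
\end{equation}
Each segment admits $64^B\le e^{M^{0.1}}$ assignments of states. Moreover, $M_{j'}\le2M_{j'-1}$ and $12M^{0.1}\le h/4$. Since $X\le1$, summing \eqref{master} over $s$ gives the bound for $\Sigma$. To obtain the bound for $\Sigma^*$, it remains to choose $E_2$ so that $X\le j^{-1-\eta}$.

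\emph{Step 3: a change of phase.} Suppose that the first segment has sign $+$ and the last has sign $-$. In the opposite case, use $\sll',\se'$ in place of $\sll,\se$. Let $k'$ be the first gadget with $\se\in s_{k'}$, and let $k\le k'$ be the last gadget up to $k'$ with $\sll\in s_k$. Then $k$ does not come before the last gadget of the first segment, and $k'$ does not come after the first gadget of the last segment. Take $E_2=\Sep(k,k')$. Let $n>j$ be the segment containing $k$; the parameters below refer to this segment.

Each gadget strictly between $k$ and $k'$ contains neither $\se$ nor $\sll$, so it is splitting or deficient. If $k'-k>\eta M/b$, it follows that
\[
X\le\exp\bigl(-\tfrac14\eta M\sqrt{\log M}\bigr)\le n^{-2}.
\]

Now let $k'-k\le\eta M/b$. Let $J$ consist of the blocks from $k-\lfloor B/3\rfloor$ to $k'+\lfloor B/3\rfloor$. It lies in $I$ and within segments $n-1,n,n+1$. Let $U$ consist of the $\lceil M^{1.01}\rceil$ largest bulk letters below gadget $k$. On $E_2$, the $d$th largest letter $i$ of $U$ satisfies
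\[
\ell_i^J\le d-1+(k'-k)(b+1)+O(M^{0.43})<d+\lceil2\eta M\rceil .
\]
Lemma \ref{ref}(c) and a Riemann sum give
\[
\Pi(E_2)\le4\prod_{d\le M^{1.01}}\bigl(1-e^{-(d+\lceil2\eta M\rceil)/M}\bigr)=e^{-M(\Lambda(\eta)+o(1))}.
\]
By \eqref{eta}, we conclude that $X\le e^{-(1+\eta)cM}=n^{-1-\eta}$.
\end{proof}

\section{The two phases}\label{s9}

The construction is not symmetric in the two signs. We compensate for this by the choice of the $\tau_n$. Let $Z_n^\pm$ be the total weight $W$ of the assignments on segments $n_0,\dots,n$ for which segment $n$ is pure of sign $\pm$, and put $Z_{n_0-1}=1$.

\begin{lemma}\label{tune}
The numbers $\tau_n$, with $|\tau_n|\le M_n^{0.1}$, can be chosen so that for all $n\ge n_0$
\[
Z_n^+=Z_n^-=:Z_n,\qquad Z_n\ge e^{-2M_n^{0.08}}Z_{n-1}.
\]
\end{lemma}

\begin{proof}
We argue by induction, and first set $\tau_n=0$. Lemma \ref{glue} and \eqref{pure} give $Z_n^\pm\ge e^{-2M_n^{0.08}}Z_{n-1}$.

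For an upper bound, classify the assignments by their last good junction $j$, putting $j=n_0-1$ if there is none. By \eqref{sub}, \eqref{pure}, Lemma \ref{contour} and the induction hypothesis,
\[
Z_n^\pm\le2Z_{n-1}e^{M_n^{0.08}}+\sum_{j\le n-2}2Z_j\Sigma(j,n)
\le2Z_{n-1}\Bigl(e^{M_n^{0.08}}+\frac{\xi}{1-\xi}\Bigr)\le4e^{M_n^{0.08}}Z_{n-1}.
\]
Hence $\tau:=\frac12\log(Z_n^-/Z_n^+)$ satisfies $|\tau|\le M_n^{0.1}$. Changing $\tau_n$ from $0$ to $\tau$ multiplies $Z_n^\pm$ by $e^{\pm\tau}$, so both numbers become equal to their geometric mean.
\end{proof}

Fix these $\tau_n$. For $N>n_0$ and a sign $\omega$, let $\nu_N^\omega$ be the probability measure, proportional to $W$, on the assignments on segments $n_0,\dots,N$ whose last segment is pure of sign $\omega$.

\begin{lemma}\label{memory}
Under $\nu_N^\omega$, the first gadget is in the state $\omega$ with probability at least $0.9$.
\end{lemma}

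\begin{proof}
Declare the junctions $n_0-1$ and $N$ to be good, the latter with sign $\omega$. Let $j'\ge j+2$. Consider the event that $j$ and $j'$ are consecutive good junctions and that $j'$ has a given sign $\omega'$.

Let $Y$ be the total weight of the assignments on segments $j'+1,\dots,N$ whose first segment is pure of sign $\omega'$ and whose last segment is pure of sign $\omega$. If $j'=N$, put $Y=\mathbf 1_{\{\omega'=\omega\}}$. By \eqref{sub}, the event has weight at most $2Z_j\Sigma(j,j')Y$. On the other hand, Lemmas \ref{glue} and \ref{tune} give
\[
Z_N\ge e^{-M_{j'}^{0.04}}Z_{j'}Y\ge Z_jY\prod_{n=j+1}^{j'}e^{-M_n^{0.1}} .
\]
By Lemma \ref{contour}, the event has probability at most $2\xi^{j'-j-1}$. If in addition $j\ge n_0$ and junction $j$ has the sign opposite to $\omega'$, we may replace $\Sigma$ by $\Sigma^*$ and gain the factor $j^{-1-\eta}$.

Adjacent good junctions have the same sign. So the probability that junction $n_0$ is not good, or that two good junctions have different signs, is at most
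\[
\frac{4\xi}{1-\xi}\Bigl(1+\sum_{j\ge n_0}j^{-1-\eta}\Bigr)\le0.1 .
\]
Outside this event, the first segment is pure of sign $\omega$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{two}]
Let $I$ be the union of segments $n_0,\dots,N$. Consider the joint law of a word $w$ and an assignment $s$, with last segment pure of sign $\omega$, that is proportional to
\[
\mathbf 1_{C_I(s)}(w)\prod_ke^{\rho(s_k)}\,\Pi(dw).
\]
The law of $s$ is $\nu_N^\omega$. Given $w$, each switch of the first gadget that is in order belongs to its state independently with probability $e^\rho/(1+e^\rho)$, and the inverted switches do not belong to it. The conditional probability of the state $+$ is therefore a function $\psi(w)\in[0,1]$ of the internal order of that gadget, the same for all $N$ and $\omega$. If $P_N^\omega$ denotes the law of $w$, Lemma \ref{memory} yields
\[
\int\psi\,dP_N^+\ge0.9,\qquad\int\psi\,dP_N^-\le0.1 .
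\]

Summing over $s$ shows that $P_N^\omega$ is a Gibbs measure for the following array. It equals $\infty$ on the rigid pairs inside $I$ and on the switches of the state $\omega$ in segment $N$. It agrees with \eqref{array} on the switches of the earlier segments. On all other pairs it equals $\eps_i$.

Now give the rigid pairs inside $I$ their finite values from \eqref{array}. Call the resulting array $\theta_N^\omega$, and let $\widetilde P_N^\omega$ be the Gibbs measure obtained by the corresponding reweighting of $\Pi$. By Lemma \ref{cut}(d), the $\widetilde P_N^\omega$-probability that one of these rigid pairs is inverted is at most $\sum e^{-R_{ij}}/\delta_i\le0.1$. Conditioning on the complementary event gives back $P_N^\omega$. Consequently,
\[
\int\psi\,d\widetilde P_N^+\ge0.81,\qquad\int\psi\,d\widetilde P_N^-\le0.2 .
\]

As $N\to\infty$, both $\theta_N^+$ and $\theta_N^-$ converge pointwise to the array \eqref{array}. Lemma \ref{compact} provides Gibbs measures $P^+$ and $P^-$ for this array that satisfy the same two inequalities. Hence $P^+\ne P^-$. This proves the proposition and completes the proof of Theorem \ref{main}.
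\end{proof}

\end{document}
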